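\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A short route to hereditarily hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A16}
\keywords{Hypercyclic operators; Hypercyclic subspaces; Fr\'echet spaces}

\begin{abstract}
Among the sequences of operators between Fr\'echet spaces that satisfy the Hypercyclicity Criterion, Menet characterized those with hereditarily hypercyclic subspaces. We give a short, self-contained proof of his theorem. Its two successive constructions of a closed subspace are replaced by a single one, which produces vectors whose orbits come arbitrarily close to countably many prescribed orbits. The same construction yields his results on subspaces of type~$1$ and on operators satisfying the Frequent Hypercyclicity Criterion.
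\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\dots\}$, the letters $X$ and $Y$ stand for real or complex Fr\'echet spaces, and $L(X,Y)$ is the space of continuous linear maps between them. A vector $x\in X$ is \emph{hypercyclic} for a sequence $(T_n)\subset L(X,Y)$ when the vectors $T_nx$ are dense in $Y$. A \emph{hypercyclic subspace} is a closed infinite-dimensional subspace of $X$ all of whose non-zero elements are hypercyclic. For a single operator $T\in L(X)$, these terms refer to the sequence $(T^n)$.

The first hypercyclic subspaces were found by Bernal and Montes~\cite{BernalMontes}, and Montes~\cite{Montes} showed that a hypercyclic operator need not have one. On complex Banach spaces, a hypercyclic operator has such a subspace exactly when its essential spectrum meets the closed unit disk. Gonz\'alez, Le\'on and Montes~\cite{GLM} proved this for weakly mixing operators, and Barbosa~\cite{Barbosa} has recently removed that restriction.

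Spectral theory is of little help for sequences of operators on Fr\'echet spaces. In that setting Menet~\cite{Menet} asked when \emph{every subsequence} has a hypercyclic subspace. Assuming the Hypercyclicity Criterion and a continuous norm on $X$, he showed that only the evident obstruction can occur: it suffices that each subsequence admit a closed infinite-dimensional subspace on which no orbit tends to infinity in any continuous seminorm (Theorem~\ref{main} below).

The proof in~\cite{Menet} starts with a gliding hump argument and then builds two subspaces in turn. The first comes from a perturbed basic sequence subject to seven inductive conditions, and its orbits approach $0$ within prescribed blocks of times. A second perturbation makes it hypercyclic. This requires a specially prepared subsequence and a doubly indexed family of correcting vectors, whose interactions must all be estimated.

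We show that the second construction can be dropped. The first one needs only that the space $Z$ of vectors with orbit tending to $0$ be dense. But every coset $v+Z$ is then dense too. If we perturb into these cosets, the same work produces orbits that approach the orbits of countably many prescribed vectors $v$ (Proposition~\ref{key}). Along a suitable subsequence we can prescribe orbits that \emph{converge} to the points of a dense set, and the theorem follows. The induction has three conditions and ends with a single three-term estimate. We use no result from linear dynamics and no theorem on perturbations of basic sequences, only the theorems of Hahn--Banach and Baire.

Several ingredients are borrowed. Lemma~\ref{basis} is Mazur's construction of a basic sequence; see~\cite[Chapter~10]{GP} for its use in this subject. Lemma~\ref{hump} is Menet's gliding hump argument (\cite[Lemma~2.13]{Menet}, after~\cite{MenetShifts}), which shortens once the basis is adapted to the operators in advance. Splitting a vector into a head with small orbit and a tail on which the operators are bounded goes back to~\cite{GLM,LM}. The closest precedent for our induction is that of B\`es and Menet~\cite[Section~2]{BM}, who repeatedly correct the vectors of a basic sequence so that their orbits tend to $0$. Obtaining a hypercyclic subspace as the image of a given subspace under a small perturbation of the identity is an idea of Chan~\cite{Chan}. Finally, Lemma~\ref{limits} is a form of the observation of Xiong and Yang~\cite{XY} that weak mixing allows one to prescribe limits along a subsequence; see~\cite{SS} for related linear results.

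Section~\ref{her} contains the whole proof of the main theorem. In Section~\ref{fhc}, another choice of the prescribed orbits gives the second characterization of~\cite{Menet}, which concerns the Frequent Hypercyclicity Criterion and was proved there by a further construction. Numbered references to~\cite{Menet} follow its arXiv version.

\section{Sequences with hereditarily hypercyclic subspaces}\label{her}

We begin with the two notions that appear in the theorem. In both, $(T_n)\subset L(X,Y)$ and $(n_k)$ is an increasing sequence of integers.

\begin{definition}
The sequence $(T_n)$ has \emph{hereditarily hypercyclic subspaces along $(n_k)$} if $(T_{m_k})_k$ has a hypercyclic subspace whenever $(m_k)$ is a subsequence of $(n_k)$.
\end{definition}

\begin{definition}
The sequence $(T_n)$ satisfies the \emph{Hypercyclicity Criterion along $(n_k)$} if one can find dense sets $X_0\subset X$, $Y_0\subset Y$ and maps $S_{n_k}\colon Y_0\to X$ with
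\[
T_{n_k}x\to0,\qquad S_{n_k}y\to0,\qquad T_{n_k}S_{n_k}y\to y\qquad(x\in X_0,\ y\in Y_0).
\]
\end{definition}

The criterion clearly passes to subsequences of $(n_k)$. We shall also need a basic sequence that behaves well for countably many given seminorms.

\begin{lemma}\label{basis}
Let $p=p_1\le p_2\le\cdots$ be seminorms defining the topology of $X$, and let $\RR_1\subset\RR_2\subset\cdots$ be finite sets of continuous seminorms with $p_n\in\RR_n$. Let $M\subset X$ be a closed subspace in which $M\cap\ker p$ has infinite codimension. Then some closed subspace $U\subset M$ has a Schauder basis $(e_i)_{i\ge1}$ whose partial sum projections $P_n$ and coefficient functionals $e_i^*$ satisfy, for all $x\in U$,
\begin{equation}\label{mazur}
r(P_nx)\le2r(x)\quad(r\in\RR_n),\qquad |e_i^*(x)|\le4p(x).
\end{equation}
In particular, $p$ is a norm on $U$.
\end{lemma}

\begin{proof}
Take $e_1\in M$ with $p(e_1)=1$. Suppose that $e_1,\dots,e_n$ are chosen, with span $F_n$. For each $r\in\RR_n$, the unit sphere of $F_n/(F_n\cap\ker r)$ has a finite $\frac12$-net. The Hahn--Banach theorem therefore gives finitely many linear functionals $\varphi$ on $X$ such that $|\varphi|\le r$ on $X$ and $r\le2\max_\varphi|\varphi|$ on $F_n$. Choose $e_{n+1}\in M$ with $p(e_{n+1})=1$ in the kernel of all the functionals selected so far.

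By construction, $r(x)\le2r(x+z)$ for $r\in\RR_n$, $x\in F_n$ and $z\in\Span\{e_i:i>n\}$. Thus the $e_i$ are linearly independent, and the first inequality in~\eqref{mazur} holds on their span. So does the second, because $|e_i^*(x)|=p(P_ix-P_{i-1}x)$, with $P_0=0$. The maps $e_i^*$ and $P_n$, together with~\eqref{mazur}, extend by continuity to $U=\overline{\Span}\{e_i:i\ge1\}$. If $x\in U$ and $z\in\Span\{e_i:i\ge1\}$, then $p_m(x-P_nx)\le3p_m(x-z)$ for large $n$. Hence $P_nx\to x$.
\end{proof}

Here is the result that we reprove.

\begin{theorem}[Menet {\cite[Theorem~2.12]{Menet}}]\label{main}
Suppose that $X$ is infinite-dimensional and has a continuous norm, that $Y$ is separable, and that $(T_n)\subset L(X,Y)$ satisfies the Hypercyclicity Criterion along $(n_k)$. These conditions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $(T_n)$ has hereditarily hypercyclic subspaces along $(n_k)$;
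\item each subsequence $(m_k)$ of $(n_k)$ admits a closed infinite-dimensional subspace $M\subset X$ such that
\[
\liminf_{k\to\infty}q(T_{m_k}x)<\infty
\]
for all $x\in M$ and all continuous seminorms $q$ on $Y$;
\item each subsequence $(m_k)$ of $(n_k)$ admits a closed infinite-dimensional subspace $M_0\subset X$ and an increasing sequence of integers $(k(n))$ such that
\[
\lim_{n\to\infty}\ \min_{k(n-1)\le k<k(n)}q(T_{m_k}x)=0
\]
for all $x\in M_0$ and all continuous seminorms $q$ on $Y$.
\end{enumerate}
\end{theorem}

For the next two statements we fix arbitrary Fr\'echet spaces $X$ and $Y$, a sequence $(T_j)_{j\ge1}\subset L(X,Y)$, a closed subspace $M\subset X$ and a continuous seminorm $p$ on $X$. We assume that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
M\cap\ker p\text{ has infinite codimension in }M,\text{ and}\\
\liminf_{j\to\infty}q(T_jx)<\infty\text{ for all }x\in M\text{ and all continuous seminorms }q.
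\end{gathered}
\end{equation}
When $p$ is a norm, the first line just says that $M$ is infinite-dimensional. Choose increasing sequences of seminorms $(p_m)$ and $(q_m)$ defining the topologies of $X$ and $Y$, with $p_1=p$. Let $U$, $(e_i)$ and $(P_n)$ be given by Lemma~\ref{basis} for
\[
\RR_n=\{p_m:m\le n\}\cup\{q_m\circ T_j:m,j\le n\}.
\]
The pointwise hypothesis~\eqref{H} becomes uniform on the tails of this basis.

\begin{lemma}\label{hump}
For each $m$ there is a continuous seminorm $\rho_m$ on $X$ such that, for every $k$ and all sufficiently large $l$,
\begin{equation}\label{window}
\min_{k\le j\le l}q_m(T_jx)\le\rho_m(x)\qquad(x\in\ker P_l).
\end{equation}
\end{lemma}

\begin{proof}
Note that~\eqref{window} persists when $k$ decreases or $l$ increases. Suppose that none of the seminorms $n2^np_n$ can serve as $\rho_m$. Then there are integers $m\le k_1<k_2<\cdots$ such that, for every $n$ and every $l\ge k_n$, some $w\in\ker P_l$ satisfies
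\[
q_m(T_jw)>n2^np_n(w)\qquad(k_n\le j\le l).
\]
Replacing $w$ by a long partial sum and rescaling, we may assume that $w$ is a finite combination of the $e_i$ and that $p_n(w)=2^{-n}$. We can thus choose successively integers $l_1<l_2<\cdots$ with $l_n\ge k_{n+1}$ and vectors $w_n\in\Span\{e_i:l_n<i\le l_{n+1}\}$ with
\[
p_n(w_n)=2^{-n},\qquad q_m(T_jw_n)>n\quad(k_n\le j<k_{n+1}).
\]
The series $x=\sum_nw_n$ converges in $U$, and $w_n=P_{l_{n+1}}x-P_{l_n}x$. For $k_n\le j<k_{n+1}$ we have $q_m\circ T_j\in\RR_{l_n}$, so~\eqref{mazur} gives $n<q_m(T_jw_n)\le4q_m(T_jx)$. Hence $q_m(T_jx)\to\infty$, contrary to~\eqref{H}.
\end{proof}

We come to the construction of the subspace.

\begin{prop}\label{key}
Assume~\eqref{H}, and assume that $Z=\{x\in X:T_jx\to0\}$ is dense in $X$. For every countable set $D\subset X$ there is a closed infinite-dimensional subspace $N\subset X$, on which $p$ is a norm, with the following properties.
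\begin{enumerate}[\upshape(a)]
\item There is an increasing sequence of integers $(k(n))$ such that, for all $u\in N$ and all continuous seminorms $q$ on $Y$,
\[
\lim_{n\to\infty}\ \min_{k(n-1)\le j<k(n)}q(T_ju)=0.
\]
\item For each $u\in N\setminus\{0\}$ there is a scalar $\lambda\ne0$ such that, for all $v\in D$ and all continuous seminorms $q$ on $Y$,
\[
\liminf_{j\to\infty}q\big(T_j(u-\lambda v)\big)=0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may suppose that $0\in D$. Fix a sequence $(s_n,v_n)_{n\ge1}$ in $\N\times D$, with $s_n\le n$, in which every pair occurs infinitely often.

\smallskip
\emph{The induction.} We define integers $1=d_1<d_2<\cdots$ and operators $J_n\in L(U,X)$, starting from the inclusion $J_0$. Let $d_n$ and $J_{n-1}$ be given. Since $Z$ is dense, there are arbitrarily small vectors $h_1,\dots,h_{d_n}\in X$ such that
\[
z_i:=J_{n-1}e_i+h_i-e_{s_n}^*(e_i)v_n\in Z\qquad(i\le d_n).
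\]
Put $J_nx=J_{n-1}x+\sum_{i\le d_n}e_i^*(x)h_i$. As $|e_i^*|\le4p$, we can take the $h_i$ so small that
\begin{equation}\label{A}
r(J_nx-J_{n-1}x)\le2^{-n-1}p(x)\qquad(x\in U,\ r\in\RR_{d_n}).
\end{equation}
Since $s_n\le n\le d_n$, we have $J_nP_{d_n}x-e_{s_n}^*(x)v_n=\sum_{i\le d_n}e_i^*(x)z_i$. The $z_i$ lie in $Z$, so there is $k_n\ge d_n$ such that
\begin{equation}\label{B}
q_n\Big(T_j\big(J_nP_{d_n}x-e_{s_n}^*(x)v_n\big)\Big)\le2^{-n}p(x)\qquad(x\in U,\ j\ge k_n).
\end{equation}
Finally, Lemma~\ref{hump} gives $d_{n+1}>k_n$ such that
\begin{equation}\label{C}
\min_{k_n\le j<d_{n+1}}q_m(T_jx)\le\rho_m(x)\qquad(x\in\ker P_{d_{n+1}-1},\ m\le n).
\end{equation}

\smallskip
\emph{The subspace.} By~\eqref{A}, the limit $Jx=\lim_nJ_nx$ exists for $x\in U$, and $p(Jx-x)\le\frac12p(x)$. Moreover $p_m(Jx-x)\le C_mp(x)$ for some constants $C_m$: we use~\eqref{A} for the increments $J_n-J_{n-1}$ with $n\ge m$, and $|e_i^*|\le4p$ for the finitely many others. Hence $J$ is continuous and
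\[
p(x)\le2p(Jx),\qquad p_m(x)\le p_m(Jx)+2C_mp(Jx).
\]
So $J$ is an isomorphism onto its range. Set
\[
V=\overline{\Span}\{e_{d_n}:n\ge1\},\qquad N=J(V).
\]
The space $N$ is infinite-dimensional and complete, hence closed, and $p$ is a norm on it.

\smallskip
\emph{The estimate.} Let $x\in V$ and $n\ge m$. The tail $x-P_{d_n}x$ is left unchanged by $J_n$, so
\[
Jx-e_{s_n}^*(x)v_n=(Jx-J_nx)+\big(J_nP_{d_n}x-e_{s_n}^*(x)v_n\big)+(x-P_{d_n}x).
\]
Apply $q_m\circ T_j$, where $k_n\le j<d_{n+1}$. This seminorm belongs to $\RR_{d_t}$ for all $t>n$, so the first term contributes at most $2^{-n}p(x)$ by~\eqref{A}. The second contributes at most $2^{-n}p(x)$ by~\eqref{B}. The third term lies in $\ker P_{d_{n+1}-1}$ because $x\in V$, so~\eqref{C} bounds it for one of these $j$. Therefore
\begin{equation}\label{final}
\min_{d_n\le j<d_{n+1}}q_m\Big(T_j\big(Jx-e_{s_n}^*(x)v_n\big)\Big)\le2^{1-n}p(x)+\rho_m(x-P_{d_n}x)\xrightarrow[n\to\infty]{}0.
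\end{equation}

For~(a), let $k(0)<k(1)<\cdots$ list the integers $d_n$ for which $v_n=0$. For~(b), write $u=Jx$ with $x\in V$, choose $s$ with $\lambda:=e_s^*(x)\ne0$, and use~\eqref{final} along the indices $n$ for which $(s_n,v_n)=(s,v)$.
\end{proof}

It remains to choose the set $D$.

\begin{lemma}\label{limits}
Suppose that $Y$ is separable and that $(T_n)$ satisfies the Hypercyclicity Criterion along $(m_k)$. Then there are a subsequence $(m'_j)$ of $(m_k)$, vectors $v_i\in X$ and a dense sequence $(y_i)$ in $Y$ such that $\lim_jT_{m'_j}v_i=y_i$ for every $i$.
\end{lemma}

\begin{proof}
Take a dense sequence $(y_i)$ in $Y_0$, and let $(q_n)$ be an increasing sequence of seminorms defining the topology of $Y$. The sets
\[
O_n=\bigcup_{k\ge n}\big\{(v_i)\in X^{\N}:q_n(T_{m_k}v_i-y_i)<1/n\text{ for all }i\le n\big\}
\]
are open in $X^{\N}$. They are also dense: if $(x_i)\in X_0^{\N}$, then $(x_i+S_{m_k}y_i)_i$ tends to $(x_i)$ as $k\to\infty$, and it lies in $O_n$ for large $k$. By Baire's theorem, some $(v_i)$ belongs to every $O_n$. The corresponding indices $k$ tend to infinity with $n$, and any increasing subsequence of them gives $(m'_j)$.
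\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A dense orbit enters each neighbourhood of $0$ infinitely often, so (1) implies (2). Clearly (3) implies (2) as well.

Assume (2), and let $(m_k)$ be a subsequence of $(n_k)$. Take $(m'_j)$, $(v_i)$ and $(y_i)$ from Lemma~\ref{limits}, and let $M$ be the subspace that (2) provides for $(m'_j)$. We apply Proposition~\ref{key} to the sequence $(T_{m'_j})_j$, with $p$ a continuous norm and $D=\{v_i:i\ge1\}$. This is allowed because $Z\supset X_0$. Let $N$ be the resulting subspace.

By~(b), for each $u\in N\setminus\{0\}$ there is $\lambda\ne0$ such that $\liminf_jq(T_{m'_j}u-\lambda y_i)=0$ for all $i$ and $q$. The vectors $\lambda y_i$ are dense in $Y$. Hence $N$ is a hypercyclic subspace for $(T_{m'_j})$, and so for $(T_{m_k})$. This proves (1).

By~(a), the same subspace satisfies (3). Indeed, write $m'_j=m_{\kappa(j)}$ and replace $k(n)$ by $\kappa(k(n))$; this only enlarges the sets over which the minima are taken.
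\end{proof}

A hypercyclic subspace is of \emph{type $1$} if some continuous seminorm on $X$ restricts to a norm on it~\cite{MenetType}. Since Proposition~\ref{key} allows $p$ to be a seminorm, we have also covered spaces without a continuous norm.

\begin{theorem}[Menet {\cite[Theorem~2.17]{Menet}}]\label{type1}
Theorem~\ref{main} holds without a continuous norm on $X$ after the following changes. In~\textup{(1)}, the hypercyclic subspaces are required to be of type~$1$. In~\textup{(2)} and~\textup{(3)}, the subspace is required to meet the kernel of some continuous seminorm $p$ in a subspace of infinite codimension.
\end{theorem}

\begin{proof}
As before, (1) and (3) each imply (2). For the converses, repeat the last proof with the seminorm $p$ that accompanies $M$. Proposition~\ref{key} ensures that $p$ is a norm on $N$.
\end{proof}

\section{Operators satisfying the Frequent Hypercyclicity Criterion}\label{fhc}

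For the powers of one operator, the convergent orbits of Lemma~\ref{limits} can be replaced by orbits that stay near a given point along an arithmetic progression. The following criterion supplies such orbits, and no passage to a subsequence is needed.

\begin{definition}[\cite{BGE}]\label{defFHC}
An operator $T\in L(X)$ satisfies the \emph{Frequent Hypercyclicity Criterion} if there are a dense set $Y_0\subset X$ and maps $S_n\colon Y_0\to X$, $n\ge0$, such that for every $y\in Y_0$:
\begin{enumerate}[\upshape(i)]
\item the sums $\sum_{n=0}^kT^kS_{k-n}y$ and $\sum_{n=0}^\infty T^kS_{k+n}y$ converge unconditionally, uniformly in $k\ge0$;
\item $\sum_{n=0}^\infty S_ny$ converges unconditionally;
\item $T^nS_ny\to y$.
\end{enumerate}
\end{definition}

Condition~(i) means that, for each continuous seminorm $q$ and each $\varepsilon>0$, there is $L\ge1$ such that
\begin{equation}\label{far}
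q\Big(\sum_{i\in F}T^kS_iy\Big)\le\varepsilon
\end{equation}
for every $k\ge0$ and every finite set $F\subset\{i\ge0:|i-k|\ge L\}$.

\begin{theorem}[Menet {\cite[Theorem~3.4]{Menet}}]\label{thmFHC}
Suppose that $X$ is separable and infinite-dimensional with a continuous norm, and that $T\in L(X)$ satisfies the Frequent Hypercyclicity Criterion. These conditions are equivalent:
\begin{enumerate}[\upshape(1)]
\item $T$ has a hypercyclic subspace;
\item on some closed infinite-dimensional subspace, $\liminf_kq(T^kx)<\infty$ for all $x$ and all continuous seminorms $q$;
\item on some closed infinite-dimensional subspace, and for some increasing sequence $(k(n))$, we have $\min_{k(n-1)\le k<k(n)}q(T^kx)\to0$ for all $x$ and all continuous seminorms $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again (1) and (3) each imply (2), so assume (2). Taking $F=\{i\}$ in~\eqref{far} shows that $T^kS_iy\to0$ as $k\to\infty$. Thus $T^iS_iy\in Z$, and $Z$ is dense by~(iii). Choose a countable dense set $Y_1\subset Y_0$. Apply Proposition~\ref{key} to $(T^j)$, with $p$ a continuous norm and $D$ the set of vectors
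\[
v_{y,L}=\sum_{i\ge0}S_{iL}y\qquad(y\in Y_1,\ L\in\N),
\]
which exist by~(ii). The resulting subspace $N$ satisfies (3).

Let $u\in N\setminus\{0\}$, with $\lambda$ as in~(b). Given $y\in Y_1$, $q$ and $\varepsilon$, take $L$ as in~\eqref{far}. By~\eqref{far} and~(iii),
\[
\limsup_{k\to\infty}q(T^{kL}v_{y,L}-y)\le\varepsilon.
\]
On the other hand, (b) applied to the seminorm $\max_{0\le t<L}q\circ T^t$ gives
\[
\liminf_{k\to\infty}q\big(T^{kL}(u-\lambda v_{y,L})\big)=0.
\]
Hence $\liminf_kq(T^{kL}u-\lambda y)\le|\lambda|\varepsilon$. The closure of the orbit of $u$ therefore contains the dense set $\lambda Y_1$, which proves (1).
\end{proof}

Exactly as in Theorem~\ref{type1}, taking for $p$ a seminorm gives the version for subspaces of type~$1$, which is \cite[Theorem~3.5]{Menet}.

All four characterizations of~\cite{Menet} thus follow from Proposition~\ref{key}. In Theorem~\ref{main}, the hereditary form of condition~(2) serves only to provide a subspace along the subsequence of Lemma~\ref{limits}. We do not address the question, raised in~\cite{Menet}, of whether a weakly mixing operator on a Fr\'echet space can have a hypercyclic subspace without having hereditarily hypercyclic subspaces.

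\end{document}
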